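\documentclass[aps,pre,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newtheorem{definition}{Definition}
\newtheorem{statement}{Statement}
\newtheorem{construction}{Construction}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\Proof}{\noindent\textit{Proof:} }

\begin{document}

\title{Optimal Truncation of the Cumulant Wave Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cumulant wave operator of Kladko and Fulde is a formal series obtained by
integrating along a path in Hilbert space. On the imaginary-time path to the
ground state it diverges. We replace it by a convergent sequence of polynomials
in the Hamiltonian and find the best possible rate. For independent cells with
gap $\Delta$, bounded spectrum and any fixed nonzero overlap, the error per cell
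in order $n$ is $\exp[-(1+o(1))\sqrt{8\tau\Delta n}\,]$, where $\tau$ is fixed by
the conformal geometry of a zero-free domain. For large systems no method based
on $n$ moments, linear or not, improves the constant in the exponent. For weakly
interacting cells we obtain the error $\exp(-n^{\alpha})$ for any $\alpha<1/2$,
uniformly in the volume. For excited states convergence is possible exactly when
the overlap exceeds $1/2$, and it is then only logarithmic.
\end{abstract}

\maketitle

\section{Introduction}

Many calculations in solid-state theory and quantum chemistry start from a
reference vector $\psi_0$ and write the ground-state energy as
\begin{equation}
E=\langle\psi_0|H\Omega|\psi_0\rangle^c .
\label{E}
\end{equation}
The superscript denotes a {\it cumulant} \cite{kubo}, and $\Omega$ is the
{\it cumulant wave operator}. Cumulants add over independent subsystems, so
(\ref{E}) remains useful when the overlap of $\psi_0$ with the ground state is
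exponentially small in the volume \cite{fulde}.

Kladko and Fulde \cite{kf} showed that $\Omega$ results from integrating
infinitesimal transformations along a path from $\psi_0$ to the ground state.
The imaginary-time path gives $\Omega=\lim_{t\to\infty}e^{-tH}$, read as a power
series. This representation is formal. The series for the energy converges only
up to the nearest complex zero of $\langle\psi_0|e^{-tH}|\psi_0\rangle$. For
bounded $H$ such a zero exists, by Hadamard's theorem, unless $\psi_0$ is already
an eigenvector.

The same series is the $t$-expansion of Horn and Weinstein \cite{hw}. It has been
extrapolated by Pad\'e and related methods \cite{hw,stubbins}, by the connected
moments expansion \cite{cios}, and by the Lanczos expansion of Hollenberg and
Witte \cite{holl}, which is now used with moments measured on quantum computers
\cite{qcm}. We know of no error bound for these schemes that is uniform in the
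volume and tends to zero with the order. The connected moments expansion can
oscillate or approach the wrong level even in two-level systems
\cite{knowles,amore}. The ordinary Lanczos method converges geometrically
\cite{saad}, but its rate deteriorates with the volume.

The closest rigorous result known to us is that of Zhang, Wu and Yuan
\cite{zwy}. They observed that the half-plane $\re t>0$ is free of zeros when the
squared overlap is at least $1/2$, and they continued the series for local
Hamiltonians by the method of \cite{wild}. The order they need for accuracy
$\varepsilon$ is exponential in $\Delta^{-1}\ln(1/\varepsilon)$. Conformal
mapping is a classical tool for such continuations \cite{ciulli}. It is optimal
when nothing but analyticity and a bound is known \cite{cd}. That theorem does
not settle our problem, because cumulants of positive measures form a much
smaller, nonlinear class.

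In this article we give a convergent wave operator and prove that its rate cannot
be improved. First we find the domain of complex times that is free of zeros for
a given overlap, gap and spectral width. Averaging the operators of \cite{kf}
over a contour in this domain gives polynomials $\Omega_n$ which reproduce every
ground-state cumulant. An order $n\propto\ln^2(1/\varepsilon)$ suffices, for any
nonzero overlap. Then we prove a lower bound with the same constant in the
exponent, and extend it to all methods that use $n$ moments of a large system.

Next we compute how the rate depends on the gap and the overlap, and treat
interacting cells. Finally we turn to excited states. There we show that the
condition of overlap above $1/2$ used in \cite{kf} is necessary and sufficient.

\section{Geometry of complex time}

\subsection{Definitions and properties}

We use the cumulants of \cite{kf}:
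\[
\langle x|A_1\cdots A_m|y\rangle^c=
\partial_{\lambda_1}\cdots\partial_{\lambda_m}
\ln\langle x|e^{\lambda_1A_1}\cdots e^{\lambda_mA_m}|y\rangle\big|_{\lambda=0}.
\]
The vectors are omitted when $x=y=\psi_0$. A power $H^k$ counts as $k$ entries,
and $\kappa_k=\langle H^k\rangle^c$. Exponentials of $H$ commute, so Taylor's
theorem gives, for small $t$,
\begin{equation}
\langle A_1\cdots A_m e^{-tH}\rangle^c=
\langle\psi_0|A_1\cdots A_m|e^{-tH}\psi_0\rangle^c .
\label{path}
\end{equation}
This is the transformation law of \cite{kf} for our path.

We fix numbers $0<p<1$ and $0<3\Delta<W$.

\begin{definition}
A probability measure $\mu$ on $\{0\}\cup[\Delta,W]$ is admissible if
$\mu(\{0\})\ge p$. A cell is a bounded Hamiltonian $H$, with ground-state energy
$E$, together with a unit vector $\psi_0$ in which the spectral measure of $H-E$
is admissible.
\end{definition}

Thus $p$ bounds the squared overlap, which we simply call the overlap. We write
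$\psi$ for the ground-state component of $\psi_0$, normalized by
$\langle\psi_0|\psi\rangle=1$.

\begin{definition}
A wave operator of order $n$ is a polynomial
$\Omega=\sum_{k=0}^{n-1}\omega_kH^k$ with real coefficients and $\omega_0=1$.
The optimal error is
\[
\varepsilon_n=\inf_{\Omega}\ \sup_{\rm cells}\ |\langle H\Omega\rangle^c-E| .
\]
\end{definition}

The estimate $\langle H\Omega\rangle^c=\sum_k\omega_k\kappa_{k+1}$ uses $n$
moments. It adds over independent cells, as $E$ does, so its error for $N$ cells
is at most $N$ times its worst error for one.

We put
\[
Z_\mu(t)=\int e^{-tx}d\mu(x),\quad r=\frac{1-p}{p},\quad
\sigma_0=\frac{|\ln r|}{\Delta},\quad b=\frac{3\max(0,-\ln r)}{W}.
\]
Positive constants $C,c$ may depend on $p,\Delta,W$. They never depend on $n$,
on $N$ or on the cell. We use the standard theorems of Koebe, Herglotz and
Carath\'eodory \cite{pomm}.

\subsection{The zero-free domain}

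Let $\cN$ be the set of all zeros of all $Z_\mu$ with $\mu$ admissible, and let
$D=\mathbb C\setminus\cN$.

\begin{statement}\label{domain}
(i) $D$ is a simply connected domain, symmetric about the real axis.

(ii) $D$ contains the strip $|\im t|<\pi/W$ and the half-plane $\re t>\sigma_0$.

(iii) $\cN$ contains all $t$ with $|\im t|\ge\pi/W$ and $\re t\le-b$. Every
$z\in\cN$ is a zero for an admissible $\mu$ with
$\int\max(1,e^{-x\re z})\,d\mu\le C$.

(iv) For $t\in D$ and admissible $\mu$ we have $Z_\mu(t)\notin(-\infty,0]$.
\end{statement}

\Proof Write $t=\sigma+is$. For real $t$ we have $Z_\mu>0$. For $0<|s|<\pi/W$ the
imaginary part of $Z_\mu$ is nonzero unless $\mu=\delta_0$. For $\sigma>\sigma_0$
the excited levels contribute at most $(1-p)e^{-\sigma\Delta}<p$. This gives (ii).

The set $\cN$ is symmetric, and it is closed because the admissible measures are
weakly compact. If $Z_\mu(t)=0$ and $u>0$, the normalized measure proportional to
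$e^{-ux}\mu$ is admissible and has a zero at $t-u$. So each point of $\cN$ is
joined to infinity within $\cN$ by a leftward ray, and each point of $D$ is joined
within $D$ to the half-plane in (ii). This gives (i).

If $|s|\ge\pi/W$, there is an $x\in[W/3,W]$ for which $sx$ is an odd multiple of
$\pi$. The measure proportional to $\delta_0+e^{\sigma x}\delta_x$ has a zero at
$t$. For $\sigma\le-b$ it is admissible, and the integral in (iii) is at most 2.
For $\sigma>-b$ that integral is at most $e^{bW}$ for any admissible measure.

Finally, if $Z_\mu(t)\le0$, a mixture of $\mu$ and $\delta_0$ has a zero at $t$.
This gives (iv).

\medskip
Let $T$ map the unit disc conformally onto $D$, with $T(0)=0$ and $T'(0)>0$. By
symmetry it maps $(-1,1)$ increasingly onto the real axis. Put
$\Phi(w)=(1+w)/(1-w)$. One number attached to $T$ will control the convergence.

\begin{statement}\label{tau}
The limit $\tau=\lim_{w\uparrow1}T(w)/\Phi(w)$ exists, and $0<\tau<\infty$. For
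all $|w|<1$ and $t=T(w)$,
\begin{equation}
\re t-\sigma_0\ \le\ \tau\re\Phi(w)\ \le\ \max(\re t,0)+b+\pi/W .
\label{sandwich}
\end{equation}
\end{statement}

\Proof By the Herglotz representation, a nonnegative harmonic function $h$ on the
right half-plane has a finite limit $h_\infty=\lim_{x\to+\infty}h(x)/x$, and
$h(\zeta)\ge h_\infty\re\zeta$ everywhere.

Put $z=t+b$ and $h(t)=\frac12\re\big(z+\sqrt{z^2+\pi^2/W^2}\big)$. The cuts of the
principal root lie in $\cN$, so $h$ is harmonic in $D$. The real part of the root
lies between $|\re z|$ and $|\re z|+\pi/W$. Hence
$0\le h\le\max(\re z,0)+\pi/W$, and $h(t)/t\to1$ as $t\to+\infty$. The Herglotz
property of $h\circ T\circ\Phi^{-1}$ shows that $\tau$ exists and is finite, and
gives the right inequality. The same property of $\re\Phi\circ T^{-1}$ on the
half-plane $\re t>\sigma_0$ shows that $1/\tau$ is finite, and gives the left one.

\section{The optimal wave operator}

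We can now state the main result.

\begin{statement}\label{main}
For all $0<p<1$ and $0<3\Delta<W$,
\begin{equation}
\lim_{n\to\infty}\frac{\ln\varepsilon_n}{\sqrt n}=-\sqrt{8\tau\Delta}\,.
\label{rate}
\end{equation}
\end{statement}

The two halves of the proof are Statements \ref{upper} and \ref{lower}.

\subsection{Explicit form of the operator}

\begin{construction}
Let $a=\tau\Delta$, and let
\[
G(w)=\frac{1}{1-w}\exp\frac{2aw}{1-w}=\sum_{k\ge0}L_k(-2a)\,w^k
\]
be the generating function of the Laguerre polynomials. Define
\begin{equation}
\Omega_n=\frac{1}{L_{n-1}(-2a)}\oint\frac{dw}{2\pi i\,w^{n}}\;G(w)\,e^{-T(w)H},
\label{Omega}
\end{equation}
where the contour is a small circle around zero.
\end{construction}

Since $T(0)=0$, the powers $H^k$ with $k\ge n$ drop out. The coefficients are real
and the constant term is 1. So $\Omega_n$ is a wave operator of order $n$, and its
coefficients depend only on $n,p,\Delta,W$.

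\begin{statement}\label{upper}
For every cell, every $m\ge1$ and all operators $A_1,\dots,A_m$ of norm at most 1,
\[
\big|\langle A_1\cdots A_m\Omega_n\rangle^c-
\langle\psi_0|A_1\cdots A_m|\psi\rangle^c\big|
\le C_m\,n^{4m+2}e^{-\sqrt{8\tau\Delta n}} .
\]
In particular, $\varepsilon_n\le Cn^6e^{-\sqrt{8\tau\Delta n}}$.
\end{statement}

\Proof Let $t=T(w)$, $\eta=1-|w|$ and $\psi(t)=e^{-t(H-E)}\psi_0/Z_\mu(t)$. By
Statement \ref{domain}(iv), $\sqrt{Z_\mu\circ T}$ has positive real part in the
disc. It equals 1 at the origin, so
\[
\eta^2/4\le|Z_\mu(t)|\le4/\eta^2 .
\]
For the measure $p\delta_0+(1-p)\delta_W$ this gives $e^{-W\re t}\le C\eta^{-2}$.
Therefore $\|\psi(t)\|\le C\eta^{-4}$ for every cell.

For $\re t\ge\sigma_0+1/\Delta$ we have $|Z_\mu(t)|\ge p(1-1/e)$, and hence
$\|\psi(t)-\psi\|\le Ce^{-\Delta\re t}$. Combining the two estimates with
(\ref{sandwich}), we obtain throughout the disc
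\[
\|\psi(t)-\psi\|\le C\eta^{-4}e^{-\Delta\max(\re t,0)}
\le C\eta^{-4}e^{-a\re\Phi(w)} .
\]

Let $u(t)$ be the right side of (\ref{path}), and let $u_\infty$ be the same
cumulant with right vector $\psi$. Since $\langle\psi_0|\psi(t)\rangle=1$, $u(t)$
is a polynomial of degree at most $m$ in $\psi(t)$. Also
$|G(w)|\le\eta^{-1}e^{a\re\Phi(w)}$. It follows that
\[
\big|G(w)\,[u(T(w))-u_\infty]\big|\le C_m\eta^{-4m-1}.
\]
By Cauchy's estimate with $\eta=1/(n+1)$, the coefficient of $w^{n-1}$ in this
function is at most $C_mn^{4m+1}$. By (\ref{path}) and (\ref{Omega}), the error is
this coefficient divided by $L_{n-1}(-2a)$. Perron's formula \cite{szego} gives
$L_{n-1}(-2a)\ge c\,n^{-1/4}e^{\sqrt{8an}}$, which proves the bound.

For the energy, restrict $H$ to the cyclic subspace of $\psi_0$ and take $m=1$,
$A_1=(H-E)/W$.

\subsection{The lower bound}

An accurate wave operator must also be accurate on slightly changed spectral
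measures. We use this to show that it is insensitive to a pole placed at a point
of $\cN$. The maximum principle then limits its accuracy.

\begin{statement}\label{lower}
$\liminf_{n\to\infty}n^{-1/2}\ln\varepsilon_n\ge-\sqrt{8\tau\Delta}$.
\end{statement}

\Proof Take a wave operator of order $n$ with worst error $\varepsilon$. For $f$
analytic near $t=0$ put
\[
\cL f=\sum_{k=1}^n(-1)^k\omega_{k-1}f^{(k)}(0).
\]
Then $\cL1=0$ and $\cL t=-1$, and the error for a cell is
$F(\mu)=\cL\ln Z_\mu$. This formula defines $F$ for complex measures of nonzero
total mass. It does not depend on the normalization. On measures of mass 1 it is a
polynomial of degree at most $n$.

{\it 1. Derivatives of the error.} For admissible $\mu$ define
$R_m(y)=\cL[e^{-ty}Z_\mu(t)^{-m}]$. We claim that
\begin{equation}
|R_m(y)|\le C_mn^{2m}\varepsilon\qquad\text{for }\Delta\le y\le mW .
\label{Rm}
\end{equation}
We use Bernstein's inequality: a polynomial of degree $n$ bounded by $\varepsilon$
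on a fixed real interval is bounded by $C\varepsilon$ at complex distance $n^{-2}$
from it. Applied to one variable at a time, it holds also for a cube.

Choose $x_1,\dots,x_m\in[\Delta,W]$, and put $\mu_0=\delta_0$ and
$\mu_j=p\delta_0+(1-p)\delta_{x_j}$. The measures
$\mu+\sum_{j=0}^m\lambda_j(\mu_j-\mu)$ are admissible for
$0\le\lambda_j\le1/(m+1)$. We have
\[
(1-p)(\delta_{x_j}-\mu)=(\mu_j-\mu)-p(\mu_0-\mu).
\]
So $\mu+\sum_jz_j\delta_{x_j}$, once normalized, has the above form with complex
$\lambda_j=O(|z|)$. Hence $|F(\mu+\sum_jz_j\delta_{x_j})|\le C_m\varepsilon$ for
$|z_j|\le c_m/n^2$. The derivative $\partial_{z_1}\cdots\partial_{z_m}$ of this
function at zero is
\[
(-1)^{m-1}(m-1)!\,R_m(x_1+\dots+x_m).
\]
Cauchy's estimate proves (\ref{Rm}) for $m\Delta\le y\le mW$.

For $m\ge2$ and $\Delta\le y<m\Delta$ we use the identity
\[
\mu(\{0\})R_m(y)=R_{m-1}(y)-\int_{[\Delta,W]}R_m(y+x)\,d\mu(x).
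\]
Here $y\le(m-1)W$ and $y+\Delta\le y+x\le mW$. Induction on $m$, and for each $m$
a descent in $y$ by steps $\Delta$, completes the proof of (\ref{Rm}).

{\it 2. Poles.} Fix $\tilde W\in(3\Delta,W)$. A tilde marks objects defined with
$\tilde W$ in place of $W$, and in steps 2 and 3 constants may depend on
$\tilde W$. Fix $m$ with $(m-1)(W-\tilde W)\ge\Delta$. If $\mu$ is admissible for
$\tilde W$, then (\ref{Rm}) and
$R_1(y)=\int R_m(y+x)\,d\mu^{*(m-1)}(x)$ give
\[
|R_1(y)|\le Cn^{2m}\varepsilon\qquad\text{for }\Delta\le y\le W+\Delta .
\]
For $z\in\tilde\cN$ choose $\mu$ as in Statement \ref{domain}(iii). Since
$Z_\mu(z)=0$, direct integration gives
\begin{equation}
\frac1{z-t}=\frac1{Z_\mu(t)}\int d\mu(x)\int_0^xe^{-z(x-y)}e^{-ty}\,dy .
\label{pole}
\end{equation}
Define $B(z)=\cL[e^{-\Delta t}/(z-t)]$, which does not depend on $\mu$. Then for
all $z\in\tilde\cN$
\[
|B(z)|=\Big|\int d\mu(x)\int_0^xe^{-z(x-y)}R_1(y+\Delta)\,dy\Big|
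\le Cn^{2m}\varepsilon .
\]

{\it 3. The maximum principle.} $B$ is a polynomial in $1/z$ of degree at most
$n+1$ and vanishes at infinity. So $B(z)[\tilde T^{-1}(z)]^{n+1}$ is analytic and
bounded in $\tilde D$, and
\[
|B(\tilde T(w))|\le Cn^{2m}\varepsilon\,|w|^{-n-1}.
\]
Cauchy's formula for $te^{\Delta t}$ gives
\[
1=-\cL t=-\oint\frac{dz}{2\pi i}\,ze^{\Delta z}B(z).
\]
We integrate over the image of the circle $|w|=e^{-\eta}$, with $\eta$ small.
There $|\tilde T|\le C\eta^{-2}$ and $|\tilde T'|\le C\eta^{-3}$ by Koebe's
estimates, and $\re z\le2\tilde\tau/\eta+C$ by (\ref{sandwich}). Therefore
\[
1\le Cn^{2m}\eta^{-5}\varepsilon\,\exp\big(n\eta+2\tilde\tau\Delta/\eta\big).
\]
The choice $\eta=\sqrt{2\tilde\tau\Delta/n}$ yields, for large $n$,
\[
\varepsilon_n\ge c\,n^{-2m-3}e^{-\sqrt{8\tilde\tau\Delta n}} .
\]

{\it 4. The limit $\tilde W\uparrow W$.} The sets $\tilde\cN$ increase. Their
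union is dense in $\cN$: move the mass of $\mu$ above $\tilde W$ to $\tilde W$ and
apply Hurwitz's theorem. By Carath\'eodory's kernel theorem, $\tilde T(w)\to T(w)$.
For $0<w<1$, (\ref{sandwich}) gives
$|\tilde\tau-\tilde T(w)/\Phi(w)|\le C/\Phi(w)$, with $C$ independent of
$\tilde W$. Letting first $\tilde W\uparrow W$ and then $w\uparrow1$, we find
$\tilde\tau\to\tau$. This proves Statement \ref{lower}, and with it Statement
\ref{main}.

\subsection{Arbitrary functions of the moments}

Mattner proved that continuous functionals which add under convolution are linear
combinations of cumulants \cite{mattner}. The extrapolations of
\cite{hw,stubbins,cios,holl} are nonlinear, however, and so we drop additivity
altogether. The argument below adapts the Smolyak--Bakhvalov principle that linear
methods are optimal on convex symmetric classes \cite{bakh}.

Let $\varepsilon_n(N)$ be the smallest worst-case energy error per cell for systems
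of $N$ independent cells. The estimate may now be {\it any} function of $N$ and of
the moments $\langle H\rangle,\dots,\langle H^n\rangle$ of the total Hamiltonian.

\begin{statement}\label{any}
For each $n$ there is an integer $k$ such that for all $N>k$
\[
\tfrac12(1-k/N)\,\varepsilon_n\le\varepsilon_n(N)\le\varepsilon_n .
\]
\end{statement}

\Proof The right inequality follows from additivity. Let $V\subset\mathbb R^n$ be
the set of vectors $(\kappa_1,\dots,\kappa_n)$ of admissible measures. It is
compact and contains 0. It has interior points: by the Vandermonde determinant,
small weights at $n$ distinct points of $[\Delta,W]$ give an open set of moments,
and moments determine cumulants homeomorphically.

Hence the convex hull of $V\cup(-V)$ is the unit ball of a norm. Put
$e=(1,0,\dots,0)$. By definition, $\varepsilon_n$ is the least dual norm of a
linear functional equal to 1 at $e$. By the Hahn--Banach theorem it equals
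$1/\|e\|$. So there is a finite representation
\[
\varepsilon_ne=\sum_j\alpha_jv_j-\sum_j\beta_jv_j',\qquad
\alpha_j,\beta_j\ge0,\qquad\sum_j(\alpha_j+\beta_j)=1,
\]
with $v_j,v_j'\in V$. Multiply by an integer $M$ and round the coefficients down.
The remainder is bounded independently of $M$. Since $V-V$ is a neighbourhood of
zero, the remainder equals $k(v-v')$ with $v,v'\in V$ and an integer $k$
independent of $M$. Thus
\[
\sum_j\lfloor M\alpha_j\rfloor v_j+kv=
\sum_j\lfloor M\beta_j\rfloor v_j'+kv'+M\varepsilon_ne .
\]
Take $M=N-k$. Adding cells with $\mu=\delta_0$ if necessary, we read each side as
the cumulant vector of $N$ cells. The ground-state energy is 0 on the left and
$M\varepsilon_n$ on the right. The two systems have the same $n$ moments, so any
estimate errs by at least $M\varepsilon_n/2$ on one of them.

\medskip
In the thermodynamic limit, therefore, no moment method has a better rate than
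(\ref{Omega}). In particular, geometric convergence is impossible.

\section{Applications}

\subsection{Dependence on gap and overlap}

By (\ref{rate}), the order needed for an accuracy $\varepsilon\to0$ is
asymptotically $\ln^2(1/\varepsilon)/(8\tau\Delta)$. Let us evaluate the
denominator.

\begin{statement}\label{gap}
Put $\gamma=1$ for $p\ge1/2$. For $p<1/2$ put $\theta=\arctan(\pi/\ln r)$ and
$\gamma=\pi/(2\theta)>1$. Then
\[
c\,(\Delta/W)^\gamma\le\tau\Delta\le C\,(\Delta/W)^\gamma ,
\]
with constants depending only on $p$. For $p=1/2$ we have exactly
$\tau=2/(W\sinh u_0)\approx1.325/W$, where $u_0>0$ solves $\coth u_0=u_0$.
\end{statement}

\Proof In this proof constants depend only on $p$. The hyperbolic distance in $D$
from 0 to $\sigma>0$ is $\ell(\sigma)=\ln\Phi(T^{-1}(\sigma))$. Thus
$\tau=\lim\sigma e^{-\ell(\sigma)}$, and this limit increases with the domain.

For $p=1/2$, Statement \ref{domain} shows that $D$ is the union of the right
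half-plane and the strip $|\im t|<\pi/W$. The Schwarz--Christoffel map from
$\re\zeta>0$ onto this domain is
\[
t=\sqrt{\zeta^2+k^2}-k\operatorname{arsinh}(k/\zeta),\qquad k=2/W .
\]
Since $t/\zeta\to1$ at infinity, $\tau$ is the preimage of $t=0$. The substitution
$k/\zeta=\sinh u$ gives $t=k(\coth u-u)$ and the stated value. For $p>1/2$, $D$
lies between this domain and its translate by $-b$. Scaling gives
$c\le\tau W\le C$.

Let $p<1/2$ and $t=\sigma+is$ with $\sigma,s>0$. On $x\ge0$ the function
$e^{-\sigma x}(\cos sx+\frac\sigma s\sin sx)$ has its minimum at $x=\pi/s$. Hence
\[
\re Z_\mu(t)-\frac\sigma s\im Z_\mu(t)\ge p-(1-p)e^{-\pi\sigma/s},
\]
and $D$ contains the sector $|\arg t|<\theta$. We bound the distance by using the
strip up to $1/W$, the sector up to $\sigma_0+1/\Delta$, and the half-plane after
that. For large $\sigma$ this gives
\[
\ell(\sigma)\le\gamma\ln(W/\Delta)+\ln(\sigma\Delta)+C .
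\]

For the converse, let $\Theta(\rho)$ be the angle of the arc of
$D\cap\{|t|=\rho\}$ through $t=\rho$, and let $A=|\ln r+i\pi|$. The points
$(\ln r\pm i\pi)/x$ with $\Delta\le x\le W$ are zeros for two-level cells
\cite{amore}. So $\Theta\le2\theta$ for $A/W\le\rho\le A/\Delta$. For larger $\rho$
we have $\Theta\le\pi$ by Statement \ref{domain}(iii). The Ahlfors distortion
theorem \cite{ahlfors} gives
\[
\ell(\sigma)\ge\pi\int_{A/W}^\sigma\frac{d\rho}{\rho\,\Theta(\rho)}-C
\ge\gamma\ln(W/\Delta)+\ln(\sigma\Delta)-C .
\]

\medskip
An overlap below $1/2$ is thus no obstacle for the ground state. It raises the
power of $W/\Delta$ in the required order. At $p=1/2$ the exponent in (\ref{rate})
is about $3.26\sqrt{n\Delta/W}$.

\subsection{Interacting cells}

Place $N$ finite-dimensional cells $(h_i,\phi_i)$ on a graph of degree at most $d$.
Suppose each $h_i$ has a nondegenerate ground state, with all excitation energies
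in $[\Delta,W]$. Let
\[
H=\sum_ih_i+\sum_{\text{bonds }ij}v_{ij},\qquad\|v_{ij}\|\le\lambda,\qquad
\psi_0=\bigotimes_i\phi_i ,
\]
where $v_{ij}$ is Hermitian and acts on cells $i$ and $j$. The perturbation series
in $\lambda$ is known to converge for such systems \cite{bdl}, but it requires the
cells to be solved. Here only the moments of $H$ in $\psi_0$ are given.

\begin{statement}\label{inter}
For each $0<\alpha<1/2$ there are wave operators $\Omega_n^{(\alpha)}$ of order
$n$, and constants $\lambda_0,C>0$ depending only on $\alpha,d,p,\Delta,W$, such
that for $\lambda\le\lambda_0$ and all $N,n$
\[
|\langle H\Omega^{(\alpha)}_n\rangle^c-E|\le CN\exp(-n^\alpha).
\]
For $\alpha>1/2$ no function of $n$ moments has this property.
\end{statement}

\Proof The last assertion follows from Statements \ref{main} and \ref{any} with
$v_{ij}=0$, since finitely many levels reproduce any $n$ moments of a cell.

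For the first assertion, shift the ground energy of each $h_i$ to zero and put
$Z(t)=\langle\psi_0|e^{-tH}|\psi_0\rangle$. Choose $\beta\in(0,1)$ with
$\beta/(1+\beta)>\alpha$. Let $U$ be the image of the disc under the univalent map
\[
T_\beta(w)=T\big(\Phi^{-1}(\zeta)\big),\qquad
\zeta=\tfrac12\big(1+\Phi(w)^\beta\big).
\]
Here $T_\beta(0)=0$, $\re\zeta\ge1/2$ and $|\zeta|\le C\re\zeta$. By
(\ref{sandwich}), any part of $U$ on which $\re t$ is bounded above has compact
closure in $D$. Also $\re t\ge\tau\re\zeta-C>0$ on a half-plane of large
$\re\zeta$. An analytic function with positive real part grows at most linearly in
a smaller sector. So there is a $K$ such that $|t|\le K\re t$ for all $t\in U$
with $\re t\ge K$.

{\it 1. Absence of zeros in $U$.} We use a space-time expansion of the kind
developed in \cite{kt,yar}, and the theorem of Koteck\'y and Preiss \cite{kp} in
the following form. Let connected subsets (polymers) of a graph of bounded degree
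have weights at most $q^{\rm size}$ in modulus, with $q$ below a threshold
depending only on the degree. Then the sum over families of mutually disconnected
polymers is nonzero. Its logarithm is a sum over clusters of polymers, and the
clusters of size at least $j$ through a given vertex contribute at most $e^{-j}$
in absolute sum.

Grouping the Dyson series by the set $S$ of bonds that occur, we have
\[
e^{-\xi H}=\sum_SY_S\prod_{i\text{ not touched by }S}e^{-\xi h_i}.
\]
The operator $Y_S$ factorizes over the components of $S$. Its norm is at most
$(e^{\lambda|\xi|}-1)^{|S|}$ if $\re\xi\ge0$. Otherwise this bound acquires a
factor $e^{2W|\xi||S|}$.

Let $\xi_0\ge K$. Any $t\in U$ with $\re t\ge\xi_0$ equals $M\xi$, where $M$ is an
integer, $\re\xi\ge\xi_0$ and $|\xi|\le2K\xi_0$. Expand each of the $M$ time slices
as above. Write each free factor as $e^{-\xi h_i}=P_i+Q_i$, where $P_i$ is the
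ground-state projector and $\|Q_i\|\le e^{-\Delta\xi_0}$. A term is then labelled
by marks, one for each bond of $S$ and each factor $Q_i$ in each slice. Call two
marks adjacent if they share a cell and lie in equal or neighbouring slices.

Divide by $\prod_i\langle\phi_i|P_i|\phi_i\rangle$. As $P_i$ has rank one, each
term factorizes over its connected sets of marks. The weights obey the polymer
bound with
\[
q=p^{-2}\max\big(e^{-\Delta\xi_0},\ e^{2K\xi_0\lambda}-1\big).
\]
We take $\xi_0$ large and then $\lambda_0$ small, and conclude that $Z(t)\ne0$.

For $t\in U$ with $\re t\le\xi_0$ we use one slice and only bond marks, and divide
by $\prod_i\langle\phi_i|e^{-th_i}|\phi_i\rangle$. These factors are bounded away
from zero on compact subsets of $D$. So $q\le C\lambda$, and again $Z(t)\ne0$ for
small $\lambda_0$.

{\it 2. Decay at real times.} Take $\xi=\xi_0$ and compare $M$ with $M+1$ slices.
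Clusters extending over at least $M-1$ slices contribute $O(Ne^{-M})$. The shorter
clusters touching the first or last slice are the same in both expansions. Every
other short cluster has one more time translate in the longer system. Hence
\[
\ln Z((M+1)\xi_0)-\ln Z(M\xi_0)=f+O(Ne^{-M}),
\]
where $f$ does not depend on the vectors $\phi_i$. The allowed product vectors span
the Hilbert space, so one of them overlaps a ground state of $H$. This identifies
$f=-\xi_0E$. The function $u=-Z'/Z$ decreases on the real axis and is at least $E$.
Therefore $0\le u(t)-E\le CNe^{-t/\xi_0}$ for $t\ge0$.

{\it 3. Summation.} We have $\re\ln Z(t)\le CN|t|$. The Borel--Carath\'eodory
inequality and Koebe's estimates give $|u(T_\beta(w))|\le CN(1-|w|)^{-5}$. The
$k$th Taylor coefficient of $u\circ T_\beta$ is thus at most $CN(k+1)^5$.

Define $\Omega_n^{(\alpha)}$ as the Taylor polynomial of degree $n-1$ in $w$ of
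$e^{-T_\beta(w)H}$, evaluated at $w_n=1-n^{-1/(1+\beta)}$. Then
$\langle H\Omega_n^{(\alpha)}\rangle^c$ differs from $u(T_\beta(w_n))$ by at most
$CNn^C\exp(-n^{\beta/(1+\beta)})$. By (\ref{sandwich}),
$T_\beta(w_n)\ge c\,n^{\beta/(1+\beta)}-C$. Step 2 completes the proof.

\subsection{Excited states}

Now let $E$ be an isolated level with spectrum on both sides. We allow $\mu$ to be
any probability measure on $\{0\}\cup J$ with $\mu(\{0\})\ge p$, where
$J=[-W,-\Delta]\cup[\Delta,W]$. Let $\varepsilon_n^*$ be the optimal error for this
class.

\begin{statement}\label{exc}
If $p\le1/2$, then $\varepsilon_n^*\ge W/2$ for all $n$. If $p>1/2$, then for large
$n$
\[
\frac{c}{(\ln n)^6}\le\varepsilon_n^*\le\frac{C}{\ln n}.
\]
\end{statement}

\Proof For $p\le1/2$ both $\frac12(\delta_0+\delta_W)$ and
$\frac12(\delta_{-W}+\delta_0)$ are allowed. They are translates of each other, so
their errors differ by $W$. From now on $p>1/2$.

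{\it 1. Upper bound.} Choose $b_1>0$ with $re^{b_1W}<1$. All $\ln Z_\mu$ are
uniformly bounded in the strip $|\re t|<b_1$, which is the image of the disc under
$t(w)=(4b_1/\pi)\arctan w$. For $f(t(w))=\sum_kf_kw^k$ with real $f_k$ put
\[
\Lambda f=\im\sum_{k=0}^n\Big(1-\frac k{n+1}\Big)f_k\,i^k .
\]
Fej\'er means are bounded by the supremum of the function, so
$|\Lambda\ln Z_\mu|\le C$. On the other hand,
\[
\Lambda t=\frac{4b_1}\pi\sum_{k\le n,\ k\ \rm odd}
\frac1k\Big(1-\frac k{n+1}\Big)\ge c\ln n .
\]
The functional $\cL=-\Lambda/(\Lambda t)$ defines the required wave operator.

{\it 2. Any wave operator probes only times of order $\ln n$.} Let $\cL$ have worst
error $\varepsilon$. We have $J+J=[-2W,2W]$. So the Cauchy estimate in step 1 of
Statement \ref{lower} gives $|R_2(y)|\le Cn^4\varepsilon$ for $|y|\le2W$. Since
$R_1(y)=\int R_2(y+x)\,d\mu(x)$, the same bound holds for $R_1$ when $|y|\le W$.

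Apply (\ref{pole}) to the two-level measures of Statement \ref{domain}(iii) and to
their reflections. For $B_0(z)=\cL[1/(z-t)]$ this gives
$|B_0|\le Cn^4\varepsilon$ outside the cross
\[
X=\{|\re z|<b\}\cup\{|\im z|<\pi/W\}.
\]
Inside $X$ the maximum principle gives $|B_0|\le Cn^4\varepsilon\,e^{(n+1)g}$,
where $g$ is the Green function of $X$ with pole at 0. The arms of $X$ are
half-strips, so $g$ decays exponentially along them. Thus
$|B_0|\le Cn^4\varepsilon$ on the whole boundary of $X_n=X\cap\{|z|<C\ln n\}$.
For $f$ analytic on the closure of $X_n$, Cauchy's formula yields
\begin{equation}
|\cL f|\le Cn^5\varepsilon\,\sup_{X_n}|f| .
\label{cross}
\end{equation}

{\it 3. Lower bound.} Suppose a function is analytic and bounded by
$n^C\varepsilon$ in a fixed complex neighbourhood of a real cube. Its Chebyshev
series, cut at degree $O(\ln n)$, approximates it and its first two derivatives on
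the cube within $\varepsilon$. By Markov's inequality, if the function is bounded
on the cube by $\varepsilon'\ge\varepsilon$, its derivatives of order $j=1,2$ are
bounded there by $C\varepsilon'(\ln n)^{2j}$.

Take $\mu=(1-q)\delta_0+\frac q2(\delta_{3\Delta}+\delta_{-3\Delta})$ with a small
fixed $q>0$, so that $Z_\mu=1-q+q\cosh3\Delta t$. Its zeros have
$|\im t|\ge\pi/(3\Delta)>\pi/W$ and $|\re t|>b$. Hence
$|Z_\mu(t)|\ge c\,e^{3\Delta|\re t|}$ on the closure of $X$.

For $\Delta\le|x_1|,|x_2|\le3\Delta$ consider
\[
\cL\ln\Big(1+\frac{z_1e^{-tx_1}+z_2e^{-tx_2}}{Z_\mu(t)}\Big).
\]
By (\ref{cross}) this is at most $Cn^5\varepsilon$ in a fixed complex neighbourhood
of $z=0$. On a fixed square $0\le z_j\le c$ it is the difference of the errors for
two allowed measures, and so at most $2\varepsilon$. Its mixed derivative at zero
is $-R_2(x_1+x_2)$. Therefore $|R_2(y)|\le C\varepsilon(\ln n)^4$ for
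$|y|\le6\Delta$.

By (\ref{cross}), $R_2$ is bounded by $n^C\varepsilon$ in a fixed complex
neighbourhood of this interval. So $|R_2'|\le C\varepsilon(\ln n)^6$ on the
interval, and
\[
1=-\cL t=\int R_2'(y)\,d(\mu*\mu)(y)\le C\varepsilon(\ln n)^6 .
\]

\medskip
The slow convergence has a physical cause. A size-consistent formula also applies
to two copies of a cell. Exciting one copy and de-exciting the other can cost
arbitrarily little energy, so the gap is lost in the composite system.

\section{Conclusions}

We have turned the formal imaginary-time wave operator of \cite{kf} into a
convergent sequence of polynomials, valid for any nonzero overlap. For independent
cells its rate is $\exp[-(1+o(1))\sqrt{8\tau\Delta n}\,]$, and in the thermodynamic
limit no use of $n$ moments does better. The overlap $1/2$ plays two roles. For
ground states it marks a change in the dependence on the gap. For excited states it
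is the boundary of convergence.

The lower bounds concern the worst case, and methods whose only input is the moments
of $H$. They do not restrict methods which solve subsystems, such as increments or
coupled clusters. Two questions remain open. One is whether the exponent
$\alpha=1/2$ itself is reached at a fixed nonzero interaction. The other is the
exact power of $\ln n$ for excited states.

\end{document}
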